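\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,times}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\SW}{\mathrm{SW}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\B}{\mathcal{B}}

\title{Truthful Multi-Parameter Auctions with Stochastic Online Supply:\\ the Impossibility Persists}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Devanur, Sivan and Syrgkanis proved that no deterministic truthful auction for two unit-demand bidders has a finite welfare approximation when an adversary decides how many items arrive. We prove that the impossibility survives when the number of items is drawn from a known distribution and only expected welfare matters. With two or more bidders, a finite factor is achievable if and only if the distribution has bounded support. With at most $m$ items and $n\ge m$ bidders, the best factor that can be guaranteed for all distributions is exactly $m$. Two bidders already force a factor $\Omega(m^{1/3})$. This answers both of their questions on stochastic arrival in the negative. For every individual distribution and every $n\geq 2$, we also determine the best factor up to a polynomial.
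\end{abstract}

\section{Introduction}

The subject of this paper is the following auction problem with \emph{stochastic online supply}.
\begin{quote}
There are $n$ unit-demand bidders, who bid in advance on a sequence of distinct items. The first $T$ items arrive, where $T$ has a distribution known to the seller. An item must be allocated on arrival, and payments can wait until the sequence ends. The seller wants high expected welfare from a deterministic mechanism that is truthful for every realization of $T$.
\end{quote}

\paragraph{Relevance of the model}
Devanur, Sivan and Syrgkanis \cite{DSS} studied this problem with an adversarial $T$, as a model of online advertising. Their main theorem rules out every finite approximation factor for deterministic, truthful and individually rational mechanisms, already for two bidders and two items. They proposed stochastic arrival as a practical way out, since it keeps the mechanism deterministic.

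There is evidence in favor of this proposal. For two bidders and two items, a known arrival probability brings the factor down from $\infty$ to $2$ \cite[Section 4]{DSS}. For identical items, any supply distribution with a nondecreasing hazard rate allows a constant factor, even with immediate payments \cite{BBR}.

\subsection{Our Contribution}

Let $m$ be the number of items that may arrive. The following was left open in \cite[Section 4]{DSS}.

\begin{quote}
{\bf Main Question.} Under a known arrival distribution, can a deterministic truthful mechanism get a factor of $\min\{m,n\}$? Can it do better?
\end{quote}

Both answers are negative. We give an $m$-approximation for every distribution, and prove that no mechanism can guarantee less than $\min\{m,n\}$. So the answer is exactly $m$ when $n\ge m$. In particular, the factor $2$ in \cite{DSS} is optimal. More surprisingly, \emph{no function of $n$ alone} bounds the factor. Three examples illustrate our results.

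\paragraph{Example 1: Geometric supply}
After each item, a fair coin decides whether the sequence continues. The hazard rate is constant, so this is among the easy cases for identical items. With distinct items and two bidders, no finite factor is possible. The same holds for every distribution on the positive integers with full support.

\paragraph{Example 2: Almost certain supply}
All $m$ items arrive with probability $1-\delta$, and every shorter sequence has some positive probability. Then the factor is at least $(1-\delta)\min\{m,n\}$. If the supply were certain, VCG would achieve the optimum.

\paragraph{Example 3: Uniform supply}
If $T$ is uniform on $\{1,\dots,m\}$, the best factor is $\Omega(\min\{m,n\})$ and $O(\min\{m,n\}\log m)$.

\paragraph{Technical takeaways}
The proof in \cite{DSS} needs only one badly allocated item, because the adversary can stop the sequence there. Against a known distribution we need a single bid profile on which \emph{almost all} items are wasted. The prices offered to one bidder may depend arbitrarily on the other's bids, including those for future items. So we cannot build the profile one item at a time. We instead compare many profiles at once, and show that most items can be saved in at most one of them.

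\paragraph{What remains open}
For $2\le n<m$ we do not determine the exact worst-case factor. We place it between $\max\{n,m^{1/3}/120\}$ and $m$.

\subsection{Related Work}

\paragraph{Closely related work}
\begin{enumerate}
\item From \cite{DSS} we take the model and two ideas. One is that truthfulness forces nondecreasing item prices. Lemma~\ref{lem:menu} extends their two-item characterization. The other is to vary one bidder's bid on an early item in order to constrain the allocation of a later item. Our mechanism also extends their allocation rule for two stochastic items. Their impossibility uses just two items and an adversarial horizon. Ours holds under the much weaker requirement on expected welfare, and necessarily uses many items.
\item Babaioff, Blumrosen and Roth \cite{BBR} introduced known supply distributions for identical items with immediate payments. Besides the constant factor mentioned above, they prove a deterministic lower bound of $n$ for adversarial supply, and one of $\Omega(\sqrt{\log n/\log\log n})$ for general distributions.
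\item Feldman, Fusco, Leonardi, Mauras and Reiffenh\"auser \cite{FFLMR} consider adversarial arrivals and bidders with a single value for a set of desired items. The optimal deterministic factor is then $\min\{m,n\}$, if payments are immediate or the sets are private. Nondecreasing prices drive their bound as well. Our many-bidder bound has a similar form, but it is for a known distribution and uses a different deviation.
\end{enumerate}

\paragraph{Other related work}
Without incentives, the problem is online matching with free disposal, for which the greedy algorithm loses only a factor of $2$ \cite{FKMMP}. Deng, Panigrahi and Zhang \cite{DPZ} obtain positive results for online items and myopic bidders. Goel, Mirrokni and Paes Leme \cite{GMP} treat online supply with budgets.

\section{Model and Main Result}

There are $n\ge2$ bidders. The horizon $T$ has support $\{1,\dots,m\}$, or all positive integers, in which case we write $m=\infty$. Item $t$ arrives if $T\ge t$, which has probability $q_t=\Pr[T\ge t]>0$. A bidder's type is a vector $v$ of nonnegative item values, and her value for a bundle $S$ is $\max_{t\in S}v_t$ (zero if $S$ is empty). Utilities are quasilinear. If $m=\infty$, we allow only types with finitely many nonzero entries, which makes the impossibility stronger.

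All mechanisms are deterministic. A mechanism knows the distribution of $T$ and receives all bids at the start. It gives each arriving item to at most one bidder, without knowing whether more will come. Payments may depend on $T$. The mechanism is dominant strategy incentive compatible (DSIC) if truthful bidding is optimal for every value of $T$ and all bids of the others. It is individually rational (IR) if a truthful bidder never has negative utility.

For a bid profile, let $\SW$ be the welfare of the mechanism and $\OPT$ the weight of the best matching of bidders to arrived items, both \emph{in expectation over $T$}. The mechanism is an $\alpha$-approximation if $\OPT\le\alpha\,\SW$ on every profile. Let $\alpha^*$ be the infimum of the factors achieved by DSIC mechanisms, for the given $n$ and distribution.

For finite $m$, our bounds use three parameters of the distribution:
\[
H=\sum_{t=1}^m\frac{\Pr[T=t]}{q_t},\qquad
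\Gamma_n=\sum_{t=1}^m\Pr[T<t+n\mid T\ge t],\qquad
L_n=\max_{a\le m}\E\big[\min\{T-a+1,n\}\mid T\ge a\big].
\]
Here $H=\Gamma_1\ge1$ is the sum of the hazard rates, and $L_n$ is the largest expected remaining supply, capped at $n$.

\begin{theorem}[Main Theorem]\label{thm:main}
Fix any $n\ge2$ and any arrival distribution as above.
\begin{enumerate}
\item If $m=\infty$, no deterministic DSIC mechanism has a finite approximation factor.
\item If $m<\infty$, then for an absolute constant $c>0$,
\[
\max\left\{L_n,\ c\left(\frac{H}{\ln 2H}\right)^{1/3}\right\}\ \le\ \alpha^*\ \le\ \Gamma_n\ \le\ \min\{m,\ 6L_nH\}.
\]
\end{enumerate}
The lower bounds do not assume IR. The upper bound is achieved by an IR mechanism.
\end{theorem}

\begin{corollary}\label{cor:main}
The supremum of $\alpha^*$ over distributions on $\{1,\dots,m\}$ equals $m$ if $n\ge m$. For $2\le n<m$ it is at least $\max\{n,m^{1/3}/120\}$. For each individual distribution with $m<\infty$,
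\[
\Omega\big((\Gamma_n/\ln 2\Gamma_n)^{1/4}\big)\le\alpha^*\le\Gamma_n.
\]
\end{corollary}

\subsection{Intuition, Insights and Proof Map}

In a truthful mechanism each bidder faces nondecreasing prices. She takes an item when its surplus, value minus price, beats her surplus on all earlier items (Section~\ref{sec:menu}). Scaling a second price by $1/q_t$ gives such prices and yields the upper bound (Section~\ref{sec:upper}).

A bidder who wins an item can capture \emph{all} earlier items by bidding slightly above her prices, and this barely increases her largest bid. Repeating this deviation leads to a profile in which only one bidder is served. This gives the bound $L_n$ (Section~\ref{sec:many}).

With two bidders $V$ and $W$, serving only one of them is not a large loss in itself. We need another source of waste, and we find it among items with very different arrival probabilities. Suppose that $V$ has a positive surplus on an early item. She then declines a later item on which she bids only slightly above her price. But suppose that against some other bid of $W$, at least as high on the later item, $V$ has no early surplus and would take it. Since $W$'s price depends only on $V$'s bid, it must be high enough to keep $W$ away in both cases. In the first case, nobody gets the item.

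To do this for many items together, we color a few random items with $d$ colors. In her $i$-th bid, $W$ bids high on every color except $i$, and low elsewhere. Bidder $V$ replies with roughly the lowest price she would face against the other $d-1$ bids. This shuts $W$ out of all uncolored items, and gives $V$ an early surplus on an item of color $i$. After that point, $V$ takes an uncolored item only if bid $i$ yields a strictly lower price for it than all the other bids. That can happen for only one $i$. Section~\ref{sec:levels} finds suitable low and high bids, and Section~\ref{sec:colors} carries out this argument.

\section{Proof of Main Result}

\subsection{DSIC Mechanisms}\label{sec:menu}

Given prices $p$ and a bid $v$, the \emph{surplus} of item $t$ is $v_t-p_t$. Put
\[
U_t=\max\Big\{0,\ \max_{s\le t}(v_s-p_s)\Big\},\qquad U_0=0.
\]
Item $t$ is a \emph{weak record} if $v_t-p_t\ge U_{t-1}$, and a \emph{strict record} if this inequality is strict. An item \emph{raises} a bidder's value if she receives it and the value of her bundle strictly increases.

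\begin{lemma}\label{lem:menu}
Consider a DSIC mechanism with a finite approximation factor. Fix a bidder and the bids of the others. There are finite prices $0\le p_1\le p_2\le\cdots$ such that, whatever she bids,
\begin{enumerate}
\item[(a)] she receives every item that is a strict record;
\item[(b)] every item that raises her value is a weak record.
\end{enumerate}
\end{lemma}
The proof is in Appendix~\ref{app}.

\subsection{A Mechanism for Bounded Supply}\label{sec:upper}

Let $m<\infty$. The \emph{score} of a bid $v$ is $\max_t q_tv_t$. The bidder with the highest score is the \emph{leader}, with ties broken by index. Let $Y$ be the highest score among the others. The leader faces prices $p_t=Y/q_t$, receives every weak record, and pays the price of the last item she receives. A bidder who receives nothing pays nothing, and only the leader receives items.

\begin{lemma}\label{lem:upper}
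This mechanism is DSIC, IR, and a $\Gamma_n$-approximation.
\end{lemma}
\begin{proof}
Fix a bidder, let $Y$ be the highest score of the others, and let $p_t=Y/q_t$. These prices are nondecreasing. So under any report she gets nothing or pays the largest price in her bundle. Her utility at horizon $t$ is thus at most $U_t$, computed from her true values.

Truthful bidding achieves $U_t\ge0$. If she is not the leader, all her surpluses are at most $0$, so $U_t=0$. If she is the leader, her last weak record up to time $t$ has surplus $U_t$, and $U_t=0$ if there is none. This proves DSIC and IR.

Let the leader's score be $X=q_tv_t$. Item $t$ has surplus $(X-Y)/q_t\ge0$. An earlier item $s$ has surplus at most $(X-Y)/q_s\le(X-Y)/q_t$. So the leader receives item $t$, and $\SW\ge X$. No bidder values item $s$ above $X/q_s$, a bound that is nondecreasing in $s$, and a matching uses at most $n$ items. Therefore
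\[
\OPT\le X\,\E\Big[\sum_{s\ge1:\ T-n<s\le T}\frac1{q_s}\Big]=X\,\Gamma_n.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:params}
$\Gamma_n\le\min\{m,6L_nH\}$.
\end{lemma}
The proof is in Appendix~\ref{app}.

\subsection{Many Bidders}\label{sec:many}

\begin{lemma}\label{lem:many}
If $m<\infty$, every DSIC mechanism has approximation factor at least $L_n$.
\end{lemma}
\begin{proof}
We may assume that the factor is finite. Fix $a\le m$ and $\eta>0$. Start from the profile in which bidder $l$ bids $1$ on item $a+l-1$, for $l\le\min\{n,m-a+1\}$, and all other bids are $0$. We repeat the following step, which keeps all bids before item $a$ equal to $0$.

Run the mechanism on all $m$ items. Let $\tau\ge a$ be the last item that raises some bidder's value. It exists because $\OPT>0$ and the factor is finite. Let $v$ and $p$ be that bidder's bid and prices. Replace her bids on items $a,\dots,\tau$ by
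\[
v'_s=p_s+(v_\tau-p_\tau)+s\eta .
\]
Item $\tau$ was a weak record, so $v'_s\ge v_s$. Prices are nondecreasing, so $v'_s\le v_\tau+m\eta$. Her prices have not changed, and all of $a,\dots,\tau$ are now strict records. Hence she receives all of them. If no item after $\tau$ raises anyone's value in the new profile, stop. Otherwise repeat the step, which will have a larger $\tau$.

We stop after at most $m$ steps. In the final profile every bid is at most $1+m^2\eta$, and only one bidder gets positive value. Thus $\SW\le q_a(1+m^2\eta)$. Bids never decreased, so
\[
\OPT\ge q_a\,\E[\min\{T-a+1,n\}\mid T\ge a].
\]
Let $\eta\to0$ and maximize over $a$.
\end{proof}

\subsection{Two Bidders: Locating Low and High Bids}\label{sec:levels}

This subsection and the next prove the following statement.

\begin{proposition}\label{prop:two}
Let $\alpha$ be a positive integer, and suppose that some DSIC mechanism is an $\alpha$-approximation. Let $t_1<\dots<t_M$ be items with $q_{t_{l+1}}\le q_{t_l}/(400\alpha^3)$ for all $l<M$. Then $M\le2\cdot10^5\alpha^3$.
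\end{proposition}

Only two bidders, $V$ and $W$, will place nonzero bids, and only on these $M$ items. An item with bid $0$ cannot raise a bidder's value, and it has no effect on which other items are records. We therefore ignore the other items and rename these $1,\dots,M$, with arrival probabilities $q_1,\dots,q_M$.

Write $\pi_t(w)$ for the prices of $V$ when $W$ bids $w$, and $\psi_t(v)$ for the prices of $W$ when $V$ bids $v$. By Lemma~\ref{lem:menu}(a), \emph{no item is a strict record for both bidders}.

The \emph{weight} of a bid or price $x$ on item $t$ is $q_tx$. By Lemma~\ref{lem:menu}(b),
\begin{equation}\label{eq:sw}
\SW\le\sum_{t\text{ weak record of }V}q_tv_t+\sum_{t\text{ weak record of }W}q_tw_t .
\end{equation}
Put $q_{M+1}=0$. Item $t$ is the last of our items to arrive with probability $q_t-q_{t+1}\ge q_t/2$, so
\begin{equation}\label{eq:opt}
\OPT\ge\tfrac12\sum_tq_tw_t .
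\end{equation}

Let $R=50\alpha^3$, and let $\B$ be the set of bid vectors in which every weight is at most $R$. Earlier surplus is small at the scale of the current item: for a bid in $\B$ and nonnegative prices,
\begin{equation}\label{eq:small}
q_tU_{t-1}\le \frac{R}{400\alpha^3}=\frac18 .
\end{equation}
For $0<y\le R$, define the nondecreasing function
\[
f_t(y)=\inf\{q_t\pi_t(w):\ w\in\B,\ q_tw_t\ge y\}.
\]

\begin{lemma}\label{lem:f}
For every item $t$ and every $1\le y\le R$:
\begin{enumerate}
\item[(a)] if $v\in\B$ and $q_tv_t>f_t(y)+\frac18$, then $q_t\psi_t(v)\ge y-\frac18$;
\item[(b)] $f_t(y)\le\alpha y$;
\item[(c)] if $f_t(y)\le R-\frac14$, then $y\le\alpha\,(f_t(y)+\frac12)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Choose $w\in\B$ with $q_tw_t\ge y$ and $q_t\pi_t(w)<q_tv_t-\frac18$. By \eqref{eq:small}, item $t$ is a strict record for $V$ at $(v,w)$. So it is not one for $W$, and \eqref{eq:small} gives $q_t(w_t-\psi_t(v))\le\frac18$.

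(b) Let $W$ bid only on $t$, with weight $y$. Suppose that $V$'s price for $t$ has weight above $\alpha y$. Let her bid only on $t$, below her price but with weight $x>\alpha y$. Then $\SW\le y$ and $\OPT\ge x$, a contradiction.

(c) Let both bid only on $t$, bidder $V$ with weight $f_t(y)+\frac14$ and $W$ with weight $y-\frac14$. By (a), $W$ bids below her price. So $\SW\le f_t(y)+\frac14$, while $\OPT\ge y-\frac14$. The claim follows since $\alpha\ge1$.
\end{proof}

Suppose that both bid only on $t$, with weight $1$. The item must raise someone's value, so that bidder's price has weight at most $1$. After exchanging the names of the bidders if necessary, we may assume that \emph{at least $M/2$ items satisfy $f_t(1)\le1$}. For each of them we find a range in which $V$'s price reacts to $W$'s bid.

\begin{lemma}\label{lem:index}
If $f_t(1)\le1$, there is an integer $k\ge0$ with
\[
2^k\le9\alpha^2,\qquad f_t(2^k)\le k+1,\qquad f_t(2^{k+1})\ge f_t(2^k)+1 .
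\]
\end{lemma}
\begin{proof}
Suppose that $2^k\le R$ and $f_t(2^k)\le k+1$, as is true for $k=0$. Since $k+1\le R-\frac14$, Lemma~\ref{lem:f}(c) gives $2^k\le\alpha(k+2)\le3\alpha2^{k/2}$. Hence $2^k\le9\alpha^2$, and in particular $2^{k+1}\le R$. Either $f_t(2^{k+1})\ge f_t(2^k)+1$ and we are done, or the supposition holds for $k+1$. The second case cannot continue forever.
\end{proof}

Call the least such $k$ the \emph{index} of $t$. From now on fix $k$, and suppose that the set $I$ of items with index $k$ is nonempty. Let $N=|I|$ and $u=2^k$. For $t\in I$ put
\[
a_t=f_t(u)+\tfrac12,\qquad A=5\alpha u .
\]
Then $a_t+\frac12\le k+2\le A\le R$ and $4u\le R$. Apply Lemma~\ref{lem:f}(a) with $y=u$ and with $y=4u$, using $A>4\alpha u+\frac18\ge f_t(4u)+\frac18$. For every $v\in\B$ we get
\begin{equation}\label{eq:block}
q_tv_t=a_t\ \Longrightarrow\ q_t\psi_t(v)>\tfrac34u,
\qquad\qquad
q_tv_t=A\ \Longrightarrow\ q_t\psi_t(v)>3u .
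\end{equation}

To deal with ties and with dependence on future bids, we use a second lower envelope of the prices. For $w\in\B$ let
\[
c_t(w)=\inf\{\pi_t(w'):\ w'\in\B,\ w'_s=w_s\text{ for all }s<t,\ w'_t\ge w_t\}.
\]
This depends only on $w_1,\dots,w_t$ and is nondecreasing in $w_t$. We have $c_t(w)\le\pi_t(w)$, and $q_tc_t(w)\ge f_t(q_tw_t)$ when $w_t>0$.

Go through the items $t\in I$ in order. For each, choose a \emph{low} bid with weight in $(u/2,3u/4)$ and a \emph{high} bid with weight in $(2u,3u)$. Call $w$ \emph{standard} if it is low or high on every item of $I$ and zero elsewhere. When we reach $t$, there are finitely many standard prefixes $(w_1,\dots,w_{t-1})$. For each of them, $c_t$ is a monotone function of $w_t$ and so has countably many discontinuities. We choose both bids to avoid all of these. As a result, for every standard $w$ and every $t\in I$,
\begin{equation}\label{eq:cont}
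c_t(w)=\inf\{\pi_t(w'):\ w'\in\B,\ w'_s=w_s\text{ for all }s<t,\ w'_t>w_t\}.
\end{equation}

\subsection{Two Bidders: Comparing Many Profiles at Once}\label{sec:colors}

Let
\[
d=32\alpha,\qquad \beta=\frac1{2000\alpha^2},\qquad \epsilon=\frac1{3M}.
\]
Color the items of $I$ independently. Each color $1,\dots,d$ has probability $\beta$, and color $0$ has the remaining probability. For each $i\in\{1,\dots,d\}$ we define a profile $(v^i,w^i)$.
\begin{itemize}
\item The bid $w^i$ is standard. It is low on the colors $0$ and $i$, and high on all other colors.
\item On an item $t$ of color $0$ or $i$, bidder $V$ bids
\[
v^i_t=\min\Big\{\min_{j\ne i}c_t(w^j)+t\epsilon,\ \ \frac{\kappa_t}{q_t}\Big\},
\qquad
\kappa_t=\begin{cases}a_t&\text{if $t$ has color }0,\\ A&\text{if $t$ has color }i.\end{cases}
\]
Here $j$ ranges over $\{1,\dots,d\}\setminus\{i\}$. On all other items she bids $0$.
\end{itemize}
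Both bids lie in $\B$.

\begin{lemma}\label{lem:W}
At $(v^i,w^i)$, no item of color $0$ or $i$ is a weak record for $W$.
\end{lemma}
\begin{proof}
Let $z$ be the standard bid that is low on color $0$ and high on every other color. Then $w^j\le z$ for all $j$. Put
\[
\sigma_t=z_t-\psi_t(v^i),\qquad \mu_t=\max\{0,\sigma_1,\dots,\sigma_t\}.
\]
We first show that
\begin{equation}\label{eq:sigma}
\sigma_t<\mu_{t-1}\quad\text{for every $t$ of color $0$ or $i$.}
\end{equation}

If $v^i_t=\kappa_t/q_t$, then \eqref{eq:block} gives $\sigma_t<0\le\mu_{t-1}$.

Otherwise $v^i_t=c_t(w^j)+t\epsilon$ for some $j\ne i$. Note that $w^j_t=z_t$. By \eqref{eq:cont}, there is $w'\in\B$ that agrees with $w^j$ before $t$ and satisfies
\[
w'_t>z_t,\qquad \pi_t(w')<c_t(w^j)+\epsilon .
\]
Consider the profile $(v^i,w')$. The surplus of $V$ on item $t$ exceeds $(t-1)\epsilon$. On an item $s<t$ she bids either $0$ or at most
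\[
c_s(w^j)+s\epsilon=c_s(w')+s\epsilon\le\pi_s(w')+(t-1)\epsilon .
\]
So $t$ is a strict record for $V$, and therefore not for $W$. It follows that
\[
\sigma_t<w'_t-\psi_t(v^i)\le\max\Big\{0,\ \max_{s<t}\big(w^j_s-\psi_s(v^i)\big)\Big\}\le\mu_{t-1}.
\]
This proves \eqref{eq:sigma}.

By \eqref{eq:sigma}, items of color $0$ or $i$ never increase the running maximum $\mu$. On all other items, $z$ agrees with $w^i$. Since also $w^i\le z$, the number $\mu_{t-1}$ equals $W$'s value of $U_{t-1}$ at $(v^i,w^i)$. For $t$ of color $0$ or $i$, her surplus is at most $\sigma_t<U_{t-1}$.
\end{proof}

\begin{lemma}\label{lem:V}
Choose $i$ uniformly from $\{1,\dots,d\}$, independently of the coloring. The expected number of items of color $0$ that are weak records for $V$ at $(v^i,w^i)$ is at most $1/\beta+N/d$.
\end{lemma}
\begin{proof}
Call an item \emph{cheap for $i$} if it has color $0$ or $i$ and $q_t\pi_t(w^i)\le a_t$. A weak record of color $0$ is cheap, because $V$'s bid on it has weight at most $a_t$. Let $r_i$ be the first item of color $i$ that is cheap for $i$, with $r_i=\infty$ if there is none.

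\emph{Items before $r_i$.}
Fix $i$, and condition on the set of items whose color is neither $0$ nor $i$. This determines $w^i$, and hence the set of cheap items. Each cheap item has color $i$ independently, with probability $\beta/(1-(d-1)\beta)\ge\beta$. So the expected number of cheap items before $r_i$ is at most $1/\beta$.

\emph{Items after $r_i$.}
Fix the coloring and suppose that $r=r_i$ is finite. For $j\ne i$, the bid $w^j$ is high on $r$. By Lemma~\ref{lem:index},
\[
q_rc_r(w^j)\ge f_r(2u)\ge a_r+\tfrac12 .
\]
Also $A\ge a_r+\frac12$. Hence $q_rv^i_r\ge a_r+\frac12$. As $r$ is cheap, $V$'s surplus on it is at least $1/(2q_r)\ge\frac12$. Any weak record $t>r$ of color $0$ therefore satisfies
\[
c_t(w^i)+\tfrac12\ \le\ \pi_t(w^i)+\tfrac12\ \le\ v^i_t\ \le\ \min_{j\ne i}c_t(w^j)+\tfrac13 .
\]
So $i$ is the unique minimizer of $j\mapsto c_t(w^j)$. For each $t$ this holds for at most one $i$. Averaging over $i$, there are at most $N/d$ such records.
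\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:two}]
We bound the expectation of \eqref{eq:sw} at $(v^i,w^i)$, over the coloring and a uniform $i$. There are three contributions.
\begin{itemize}
\item By Lemma~\ref{lem:W}, bidder $W$ contributes only on items of nonzero color, and at most $3u$ on each. The expected total is at most $3ud\beta N$.
\item Bidder $V$ contributes at most $A=5\alpha u$ on each item of color $i$. The expected total is at most $5\alpha u\beta N$.
\item Bidder $V$ contributes at most $k+2$ on each weak record of color $0$. By Lemma~\ref{lem:V}, the expected total is at most $(k+2)(1/\beta+N/d)$.
\end{itemize}
Substituting $d$ and $\beta$, and using $k+2\le2u$, we obtain
\[
\E[\SW]\le\frac{101\,uN}{2000\,\alpha}+\frac{uN}{16\alpha}+2000\alpha^2(k+2)\le\frac{uN}{8\alpha}+2000\alpha^2(k+2).
\]
On the other hand, $w^i$ has weight at least $u/2$ on every item of $I$. By \eqref{eq:opt}, each of these profiles has $\OPT\ge uN/4$, and so $\SW\ge uN/(4\alpha)$. Comparing the two bounds gives
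\[
N\le16000\,\alpha^3\,\frac{k+2}{2^k}.
\]
This holds for every index $k$. At least $M/2$ items have an index, and $\sum_{k\ge0}(k+2)2^{-k}=6$. Hence $M\le192000\,\alpha^3$.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Suppose that a DSIC mechanism has a finite factor, and round the factor up to an integer $\alpha$. This at most doubles it. Let $\Lambda=400\alpha^3$. Put $t_1=1$, and let $t_{l+1}$ be the first item with $q_{t_{l+1}}\le q_{t_l}/\Lambda$, if there is one. By Proposition~\ref{prop:two}, this sequence has at most $2\cdot10^5\alpha^3$ terms. If $m=\infty$, then $q_t\to0$ and the sequence never ends. This contradiction proves part 1.

Let $m<\infty$. The items $t_l$ divide $\{1,\dots,m\}$ into intervals, each starting at some $t_l$. For $t<m$, the hazard rate at $t$ is $1-q_{t+1}/q_t\le\ln(q_t/q_{t+1})$. Within an interval, these bounds for all items but the last sum to at most $\ln\Lambda$. The last item has hazard rate at most $1$. Therefore
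\[
H\le2\cdot10^5\,\alpha^3\,\big(1+\ln(400\alpha^3)\big),
\]
which gives $\alpha=\Omega((H/\ln2H)^{1/3})$. The other inequalities in part 2 are Lemmas~\ref{lem:upper}, \ref{lem:params} and~\ref{lem:many}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
We have $\alpha^*\le m$ always. Also $L_n\ge\E[\min\{T,n\}]$, which tends to $\min\{m,n\}$ as $\Pr[T=m]\to1$.

Next take $q_t=(400m^3)^{1-t}$ for $t\le m$. Suppose that a DSIC mechanism has factor $\alpha'\le m$. Proposition~\ref{prop:two} applies to all $m$ items with $\alpha=\lceil\alpha'\rceil\le\min\{m,2\alpha'\}$. It gives $m\le1.6\cdot10^6(\alpha')^3$, and so $\alpha'\ge m^{1/3}/120$.

Finally, multiply the first lower bound in Theorem~\ref{thm:main} by the cube of the second. Since $H\le\Gamma_n\le6L_nH$,
\[
(\alpha^*)^4\ge \frac{c^3L_nH}{\ln2H}\ge \frac{c^3\,\Gamma_n}{6\ln2\Gamma_n}.\qedhere
\]
\end{proof}

\section{Conclusion and Open Questions}

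Knowing the arrival distribution removes the impossibility of \cite{DSS} only when the supply is bounded. Even then, with enough bidders, no deterministic truthful mechanism has a better worst-case guarantee than one that serves a single bidder.

\paragraph{Few bidders}
For two bidders the worst-case factor lies between $\Omega(m^{1/3})$ and $m$. Is it $m^{1-o(1)}$? Our construction lets $W$ keep the colored items. A bound close to $m$ seems to require wasting those as well.

\paragraph{Other arrival processes}
We used a fixed order and a random stopping time. What can deterministic mechanisms achieve when the items are drawn independently from a known distribution over item types?

\paragraph{Bayesian setting}
Our bad profiles are tailored to the prices of the mechanism. They say nothing about deterministic mechanisms evaluated against a fixed prior on the values, another direction raised in \cite{DSS}.

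\appendix
\section{Deferred Proofs}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:menu}]
Fix a horizon $t$. By DSIC, two reports that yield the same bundle yield the same payment. This is the standard taxation principle. So the bidder faces a finite menu of bundles with prices, and a truthful bid selects a best one. Shift all menu prices by a constant so that the smallest is $0$. This does not change which bundles are best, and we measure utility after the shift.

For $s\le t$, let $p^t_s$ be the least price of a menu bundle containing $s$, or $\infty$ if there is none. Since she is unit-demand, her optimal utility is $\max\{0,\max_{s\le t}(v_s-p^t_s)\}$.

Suppose that she bids $x>0$ on item $s$ and $0$ elsewhere. She receives $s$ if $x>p^t_s$, and does not if $x<p^t_s$. The allocation of $s$ does not depend on the horizon, so $p^t_s$ is the same number $p_s$ for all $t\ge s$. Her optimal utility at horizon $t$ is therefore $U_t$. If $p_s=\infty$, then letting $x\to\infty$ keeps $\SW$ bounded while $\OPT\ge q_sx$. So all prices are finite.

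For (a), a bundle without item $t$ gives utility at most $U_{t-1}$ at horizon $t$. This is less than $U_t$ when $t$ is a strict record.

For (b), suppose that $t$ raises her value. At horizon $t$ her bundle is worth $v_t$ and costs at least $p_t$. Hence $U_{t-1}\le U_t\le v_t-p_t$.

Finally, suppose that $s<t$ and $p_t<p_s$. Choose $0<\eta<p_s-p_t$. Let her bid $v_s=p_s+\eta$ and $v_t=p_t+2\eta<v_s$, and $0$ elsewhere. By (a) she receives $s$. At horizon $t$ her bundle is then worth $v_s$ and costs at least $p_s$. Her utility is at most $\eta$, although $U_t=2\eta$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:params}]
Each term of $\Gamma_n$ is at most $1$, so $\Gamma_n\le m$. For every integer $g\ge1$,
\[
\Gamma_g=\sum_{t\le m}\ \sum_{\substack{t\le s<t+g\\ s\le m}}\frac{\Pr[T=s]}{q_t}\le gH,
\]
because $q_t\ge q_s$ and each $s$ occurs in at most $g$ inner sums.

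Take $g=\lceil2L_n\rceil$, which is at most $3L_n$ since $L_n\ge1$. If $g>n$, then $\Gamma_n\le nH\le3L_nH$. If $g\le n$, Markov's inequality gives $\Pr[T-t+1\ge g\mid T\ge t]\le L_n/g\le\frac12$ for every $t$. So every term of $\Gamma_g$ is at least $\frac12$, and
\[
\Gamma_n\le m\le2\Gamma_g\le2gH\le6L_nH.\qedhere
\]
\end{proof}

\end{document}
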